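\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathrm H}
\newcommand{\sF}{\mathscr F}
\newcommand{\sC}{\mathscr C}
\newcommand{\sG}{\mathscr G}
\newcommand{\sU}{\mathscr U}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
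\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cd}{cd}

\title[Rational equivalence on homogeneous spaces]{Rational equivalence on homogeneous spaces with finite stabilisers and the Grunwald--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth compactification of $\SL_n/G$, where $G$ is any finite algebraic group over a number field $k$. We bound the group of everywhere locally trivial classes of zero-cycles on $X$, from below and from above, by Tate--Shafarevich groups of $\HH^2(\ov X,\Q/\Z(1))$. The bounds agree when an explicit splitting field has cyclic decomposition groups. (The upper bound omits the prime $2$ if $k$ has a real place.) For every constant group $G$, solvable or not, we deduce the Hasse principle for rational equivalence, up to $2$-torsion in a special case similar to Wang's.
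\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field and $G$ a finite $k$-group. Choose an embedding $G\subset\SL_{n,k}$ and a smooth projective compactification $X$ of $V=\SL_{n,k}/G$. The orbits of $\SL_n(k)$ on $V(k)$ correspond to the $G$-torsors over $k$. The Grunwald problem, which looks for a torsor with prescribed completions, is therefore a question of weak approximation on $X$. For solvable $G$ it has been solved, up to the Brauer--Manin obstruction, by Demeio \cite{Dem}, after Harpaz and Wittenberg \cite{HW20}. Lagarde \cite{Lag} has made this obstruction computable for every $G$.

The Grunwald--Wang theorem also contains a uniqueness statement: outside a special case, an element of $k$ that is an $m$th power in every completion is an $m$th power. Isomorphism classes of torsors under non-abelian groups obey no such principle in general. One can still ask the question up to rational equivalence.

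\medskip
\noindent\textbf{Problem.} Determine the group
\[\Sha(X):=\ker\Big[\CH_0(X)\longrightarrow\prod_v\CH_0(X_{k_v})\Big].\]

The \emph{image} of this localisation map is described by the Brauer group, for every $G$, by \cite[Th\'eor\`eme A]{HW20}. The model for its kernel is the following conjecture from \cite{CTS81}, proved by Salberger \cite{Salb} for conic bundles over the line.

\begin{conj}[Colliot-Th\'el\`ene, Sansuc]\label{conj}
If $X$ is a smooth projective geometrically rational surface over $k$, then $\Sha(X)$ is dual to $\Sha^2(k,\Pic\ov X)$.
\end{conj}

There is a similar formula for $R$-equivalence on tori \cite{CTS77}. Our varieties need not be geometrically rational: $\Br(\ov X)$ is the Bogomolov multiplier $B_0(G)$. We take it into account through the Galois module $M:=\HH^2(\ov X,\Q/\Z(1))$, which is an extension
\begin{equation}\label{M}
0\longrightarrow\Pic(\ov X)\otimes\Q/\Z\longrightarrow M\longrightarrow\Br(\ov X)\longrightarrow0.
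\end{equation}
When $\Br(\ov X)=0$, the group $\Sha^1(k,M)$ is the one in Conjecture \ref{conj}.

\subsection{Main results}
Call a prime $\ell$ \emph{admissible} if $\ell$ is odd or $k$ is totally imaginary.

\begin{thm}[Theorems \ref{upper} \& \ref{lower}]\label{main}
Let $G$ be any finite $k$-group.
\begin{enumerate}
\item[(i)] There is a natural surjection $\Sha(X)\to\Sha^1(k,M)^\vee$.
\item[(ii)] For admissible $\ell$, the group $\Sha(X)\{\ell\}$ is isomorphic to a subquotient of the finite group $\Sha^1_\omega(k,M)^\vee$.
\end{enumerate}
\end{thm}

Both bounds are governed by the field that enters Lagarde's algorithm. Let $N$ be the order of $G$, and let $k_G$ be obtained by adjoining $\mu_{N^2}$ to the splitting field of $G$. We obtain the analogue of Conjecture \ref{conj} in the following case.

\begin{cor}\label{formula}
If all decomposition groups of $k_G/k$ are cyclic, then
\[\Sha(X)\{\ell\}\simeq\Sha^1(k,M)^\vee\{\ell\}\]
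for every admissible $\ell$.
\end{cor}

For constant groups we get a version of Wang's theorem with no hypothesis on the group.

\begin{thm}\label{constant}
Let $G$ be a finite constant group of order $N$. Then $2\Sha(X)=0$. If $N$ is odd, or if $k(\mu_{2^\infty})/k$ is procyclic, then $\Sha(X)=0$ and the sequence
\[0\longrightarrow A_0(X)\longrightarrow\bigoplus_{v\mid N}A_0(X_{k_v})\longrightarrow\Hom(\Br(X),\Q/\Z)\]
is exact.
\end{thm}

Under the same hypothesis, a Grunwald problem posed at the places dividing $N$ thus has at most one solution up to rational equivalence:

\begin{cor}\label{grunwald}
Suppose that $N$ is odd or that $k(\mu_{2^\infty})/k$ is procyclic. Two homomorphisms $\Gamma_k\to G$ whose localisations are conjugate at each $v\mid N$ define rationally equivalent points of $X$.
\end{cor}

To prove Theorem \ref{main}(ii), we use a tower of fields in the manner of Merkurjev to build a fibration $f:Y\to X$ with $f_*A_0(Y)=0$. We then try to lift a locally trivial cycle to $Y$, over a well-chosen curve in $X$. The obstruction is indexed by classes in $\HH^3$ of the base. (A similar phenomenon occurs with the horizontal Brauer group of \cite{Dem}.) We cancel it by making the curve degenerate at auxiliary primes. This step relies on the recent preprint of Hu and Wu on one-cycles \cite{HuWu}, and on work of Koll\'ar and Tian \cite{KT,Tia}.

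These results fall short of a complete answer. We do not know whether $\Sha^1_\omega$ can always be replaced by $\Sha^1$ in (ii), nor whether (ii) holds for $\ell=2$ over real fields. We also prove nothing about the existence of solutions to the Grunwald problem for non-solvable groups.

\subsection{Notation and conventions}
Fields have characteristic $0$, except for residue fields of places. We write $\Gamma_F$ for the absolute Galois group of $F$, $A^\vee$ for $\Hom(A,\Q/\Z)$, and $A\{\ell\}$ for the $\ell$-primary torsion of $A$. The group $\Sha^1(k,M)$, resp.\ $\Sha^1_\omega(k,M)$, consists of the classes that vanish at all places, resp.\ at almost all places. Curves may be disconnected. Rational equivalence is written $\sim$, and $A_0(X)\subset\CH_0(X)$ is the subgroup of classes of degree $0$.

We define $M$ and $\Sha(X)$ as above for any smooth projective rationally connected variety $X$. Then $A_0(X)$ has finite exponent. By \eqref{M}, $\Gamma_k$ acts on $M$ through a finite quotient $\Phi$. By Chebotarev's theorem, $\Sha^1_\omega(k,M)$ is the set of classes in the finite group $\HH^1(\Phi,M)$ that vanish on all cyclic subgroups.

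\section{Preliminaries}

\subsection{Zero-cycles}\label{zero}
We use the moving lemma in the following form \cite[Part I, II.3.5]{Lev}. Let $U$ be a dense open subset of a smooth projective variety $X$. Then $Z_0(U)\to\CH_0(X)$ is onto. Its kernel consists of the cycles $\varphi_*\dv(g)$, where $\varphi:B\to X$ is a map from a smooth projective curve, $\varphi^{-1}(U)$ is dense in $B$, and $g$ is a rational function whose divisor lies in $\varphi^{-1}(U)$.

A smooth projective rationally connected $k$-variety $X$ \emph{satisfies (E)} if every family in $\prod_v\CH_0(X_{k_v})$ orthogonal to $\Br(X)$ comes from $\CH_0(X)$. At the infinite places one works modulo norms from $\C$. This property is a stable birational invariant.

\begin{thm}[Harpaz, Wittenberg]\label{HW}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Z\to\PP^r$ be a morphism of smooth projective $k$-varieties with rationally connected generic fibre. If the fibres above the closed points of a dense open subset satisfy (E), so does $Z$. For $r=1$, fibres with no adelic point may be disregarded \cite[Theorem 8.3, Corollary 8.4]{HW16}.
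\item[(b)] Smooth compactifications of homogeneous spaces of connected linear groups satisfy (E) \cite[Th\'eor\`eme A]{HW20}.
\end{enumerate}
\end{thm}

\subsection{One-cycles}
Let $A_1$ denote the group of one-cycles modulo algebraic equivalence.

\begin{thm}[Hu--Wu, Tian, Koll\'ar--Tian]\label{one}
Let $X$ be a smooth projective rationally connected variety over a field $F$.
\begin{enumerate}
\item[(a)] If $F=\C$, then $A_1(X)\simeq\HH_2(X,\Z)$, and $\HH_3(X,\Z)$ is generated by the images of the groups $\HH_3(\Sigma,\Z)$ for smooth projective surfaces $\Sigma\to X$.
\item[(b)] If $F$ is pseudo-algebraically closed, then $A_1(X)\to A_1(\ov X)^{\Gamma_F}$ is onto.
\end{enumerate}
\end{thm}

The first assertion is proved in \cite{HuWu}, along with the surjectivity of the Lawson cycle map $L_1\HH_3(X)\to\HH_3(X,\Z)$. Thus $\HH_3$ is supported in dimension $2$, and the second assertion follows from the equality of coniveau and strong coniveau on $\HH_3$ \cite{Tia}. Part (b) is in \cite{KT}.

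Now let $X$ be defined over $k$, and let $U\subset X^\circ\subset X$ be dense open subsets with $X\setminus X^\circ$ of codimension at least $2$. Since $\HH^1(\ov{X^\circ},\Q/\Z(1))=0$ and $\HH^3(k,\Q/\Z(1))=0$, the geometrically trivial classes of $\HH^3(X^\circ,\Q/\Z(1))$ inject into $\HH^1(k,M)$. Call such a class \emph{invisible} if it lands in $\Sha^1_\omega(k,M)$. For a smooth projective curve $B$ over a field $L$, we have a trace map $\Tr:\HH^3(B,\Q/\Z(1))\to\HH^1(L,\Q/\Z)$.

\begin{lem}\label{detect}
Suppose that $\gamma\in\HH^3(X^\circ,\Q/\Z(1))$ is not invisible. Then there are a finite extension $L/k$, a connected smooth projective $L$-curve $B$, and a map $B\to X^\circ_L$ meeting $U$, such that $\Tr(\gamma|_B)\ne0$.
\end{lem}

\begin{proof}
A family of smooth projective curves in $X^\circ$ over a smooth variety $T$ yields a character $\Tr(\gamma)\in\HH^1(T,\Q/\Z)$. If this character is geometrically non-zero, it is non-zero at some closed point of any dense open subset, by Hilbert's irreducibility theorem.

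Suppose that $\gamma$ does not extend to $X$. By purity, it has a non-zero residue in $\Q/\Z(-1)$ along a component of $X\setminus X^\circ$ of codimension $2$. In the family of complete intersection curves of large degree, this is, up to sign, the residue of $\Tr(\gamma)$ along the divisor of curves meeting that component. So we are done in this case.

We may therefore suppose that $\gamma$ is defined on $X$. By the moving lemma, it suffices to find a class in some $\CH_1(X_L)$ that pairs non-trivially with $\gamma$.

If $\gamma$ is geometrically non-zero, it is non-zero on a surface $\Sigma$ as in Theorem \ref{one}(a). The smooth divisors in a sufficiently ample algebraic equivalence class of $\Sigma$ form an open subset $T$ of a projective bundle over $\Pic^0(\Sigma)$. Hence $\HH_1(T,\Z)$ surjects onto $\HH^1(\Sigma,\Z)=\HH_3(\Sigma,\Z)$, and $\Tr(\gamma)\neq0$ on $T$. We specialise from $\C$ to $\ov k$ and conclude as before.

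Otherwise $\gamma$ defines a class of $\HH^1(k,M)$ outside $\Sha^1_\omega$. The set of $\sigma\in\Gamma_k$ with $\gamma(\sigma)\notin(\sigma-1)M$ is then open and non-empty. It contains an element whose fixed field $F$ is pseudo-algebraically closed \cite[Theorem 18.6.1]{FJ}. By Theorem \ref{one}(a), the dual of $M/(\sigma-1)M$ is $A_1(\ov X)^\sigma\otimes\widehat\Z$. By Theorem \ref{one}(b), some one-cycle on $X_F$ thus pairs non-trivially with $\gamma$. It is defined over a number field.
\end{proof}

\subsection{Rationally connected fibrations}\label{fib}
Let $f:Y\to X$ be a morphism of smooth projective varieties with rationally connected generic fibre. Let $\Lambda$ be $\mu_m$ or $\Q_\ell/\Z_\ell(1)$. Then $f_*\Lambda=\Lambda$ and $R^1f_*\Lambda=0$. Indeed, over a strict henselisation of $X$, an \'etale cover of $Y$ comes from the function field of the base. That cover of the base is unramified in codimension $1$ by \cite{GHS}, hence trivial by purity.

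Put $\sF_\Lambda=R^2f_*\Lambda$. If $m$ is a power of $\ell$, then $\sF_{\mu_m}$ is the $m$-torsion subsheaf of $\sF_{\Q_\ell/\Z_\ell(1)}$. For any $X$-scheme $C$, proper base change gives an exact sequence
\begin{equation}\label{leray}
0\to\HH^2(C,\Lambda)\to\HH^2(Y_C,\Lambda)\to\HH^0(C,\sF_\Lambda)\xrightarrow{\ \partial\ }\HH^3(C,\Lambda).
\end{equation}
Let $E$ be a regular divisor in the regular locus of $C$, over which $f$ is smooth. Suppose that $\xi\in\HH^0(C,\sF_\Lambda)$ lifts to $\beta_0\in\HH^2(Y_{C\setminus E},\Lambda)$. The residue $\rho$ of $\beta_0$ lies in $\HH^1(Y_E,\Lambda(-1))=\HH^1(E,\Lambda(-1))$. The boundary maps of the Leray and localisation sequences commute up to sign, so the Gysin map $i_*$ of $E\subset C$ satisfies
\begin{equation}\label{gysin}
i_*\rho=\pm\partial\xi .
\end{equation}

\begin{lem}\label{exponent}
For each $\ell$ there is a power $m$ of $\ell$ with the following property. Let $C\subset X$ be a connected smooth closed curve that meets the locus over which $f$ is smooth, with $Y_C$ smooth. Then every class of $\Br(Y_C)\{\ell\}$ has a lift to $\HH^2(Y_C,\Q_\ell/\Z_\ell(1))$ whose image under \eqref{leray} lies in the finite group $\HH^0(C,\sF_{\mu_m})$.
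\end{lem}

\begin{proof}
For some $m_0\geq1$, the generic point of the generic fibre, multiplied by $m_0$, is rationally equivalent to a constant cycle. This relation specialises to all smooth fibres. So for $\beta\in\Br(Y_C)$ we have $m_0\beta=f^*\delta$, where $\delta$ is the value of $\beta$ on a zero-cycle of the generic fibre of $Y_C\to C$. As a sum of corestrictions of unramified classes, $\delta$ lies in $\Br(C)$. Let $m$ be the $\ell$-part of $m_0$. Any lift of $\beta$ can now be corrected by an element of the divisible group $\Pic(Y_C)\otimes\Q_\ell/\Z_\ell$.
\end{proof}

\subsection{Towers}
Call an extension of a field $F$ \emph{elementary} if it is the function field of the Weil restriction of a Severi--Brauer scheme over a finite \'etale $F$-algebra. A \emph{tower} over $F$ is a smooth projective variety whose function field arises from $F$ by finitely many elementary extensions.

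Towers are rationally connected \cite{GHS}. They are stable under extension of scalars, products and Weil restriction. If the generic fibre of a projective morphism is a tower, so are the fibres over a dense open subset.

\begin{lem}\label{tower}
Let $Z$ be a tower over $F$.
\begin{enumerate}
\item[(a)] If $F$ is a $p$-adic field, the norms from the residue fields of the closed points of $Z$ generate $F^*$.
\item[(b)] If $F$ is a number field, then $Z$ satisfies (E).
\end{enumerate}
\end{lem}

\begin{proof}
(a) Over a field of cohomological dimension at most $1$, the first stage of a tower is rational. By induction, a tower over such a field has a rational point. Apply this to the maximal unramified extension of $F$, and to the extension generated by a compatible system of roots of a uniformiser. We find that all units and one uniformiser are norms.

(b) We use induction on the number of stages. If $Z$ has an adelic point, its first stage is rational by the Hasse principle for central simple algebras. Then Theorem \ref{HW}(a) applies to a model of $Z$ fibred over that stage. This holds over every finite extension of $F$, so the general case follows from Theorem \ref{HW}(a) applied to $Z\times\PP^1\to\PP^1$.
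\end{proof}

\section{A fibration that kills zero-cycles}

\begin{prop}\label{cdone}
Let $F$ be a field with $\cd(F)\le1$, let $G$ be a finite $F$-group, and let $X_G$ be a smooth projective model of $\SL_n/G$. Then $A_0(X_G)=0$.
\end{prop}

\begin{proof}
Recall that $X_G$ is stably birational to $R/G$ for any faithful representation $R$. Fix a prime $\ell$. To prove that $A_0(X_G)\{\ell\}=0$, we may assume that $\Gamma_F$ is a pro-$\ell$-group. It then stabilises an $\ell$-Sylow subgroup $P$. As $X_P\dashrightarrow X_G$ has degree prime to $\ell$, we may assume that $G=P$.

If $G\neq1$, it has a central $F$-subgroup $Z\simeq\mu_\ell$. Choose a faithful representation $R_1$ of $G/Z$, and a non-zero representation $R_2$ of $G$ on which $Z$ acts by the tautological character. The quotient $(R_1\oplus R_2)/G$ is generically a $\mathbf G_{\mathrm m}$-torsor over $(R_1\times\PP(R_2))/(G/Z)$. The latter is generically a Severi--Brauer scheme over $R_1/(G/Z)$. We conclude by induction and Lemma \ref{SB}.
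\end{proof}

\begin{lem}\label{SB}
Let $\cd(F)\le1$. Let $\pi:X_2\to X_1$ be a morphism of smooth projective $F$-varieties whose generic fibre is a Severi--Brauer variety. Then $\pi_*$ is injective on $\CH_0$.
\end{lem}

\begin{proof}
Let $U\subset X_1$ be a dense open subset over which $\pi$ is a Severi--Brauer scheme. Its closed fibres are projective spaces. Choosing a rational point in each defines a surjection $s:Z_0(U)\to\CH_0(X_2)$, and $\pi_*s$ is the natural map. We must show that $s(\varphi_*\dv g)=0$ for $(B,\varphi,g)$ as in \S\ref{zero}, with $B$ connected.

Let $A$ be the corresponding central simple algebra over $F(B)$. This field and its completions have cohomological dimension at most $2$. Over such fields the reduced norm is onto \cite[Theorem 24.8]{Sus}, and its kernel is generated by commutators \cite{Yan}. Choose $u\in A^*$ of reduced norm $g$.

At a point $b\notin\varphi^{-1}(U)$, the function $g$ is a unit. It is therefore the reduced norm of a unit $u_b$ of a maximal order of the completion of $A$. Write each $u^{-1}u_b$ as a product of commutators and approximate their entries. We may thus assume that $u$ is close to every $u_b$, and also that its reduced characteristic polynomial is separable. At each such $b$, this polynomial is integral with invertible constant term.

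Let $B'\to B$ be the cover defined by $F(B)[u]$. This algebra splits $A$, so $B'\to X_1$ lifts to $X_2$. The function $u$ on $B'$ has norm $g$, and its divisor lies over $U$. Hence $s(\varphi_*\dv g)$ is the image of $\dv(u)$, which is rationally trivial.
\end{proof}

\begin{cor}\label{kill}
Let $X$ be as in the introduction. There is a morphism $f:Y\to X$ of smooth projective $k$-varieties, whose generic fibre is a tower, such that $f_*A_0(Y)=0$.
\end{cor}

\begin{proof}
The field $k(X)$ is countable. So there is a sequence of elementary extensions $k(X)=F_0\subset F_1\subset\cdots$ in which every Brauer class of every finite extension of every $F_i$ is eventually split. Its union has cohomological dimension at most $1$.

By Proposition \ref{cdone}, the generic point of $X$ becomes rationally equivalent to the base point $x_0\in V(k)$ over some $F_i$. Let $f:Y\to X$ be a model of $F_i$. The graph of $f$ is then equivalent to $Y\times x_0$ plus a cycle that does not dominate $Y$. By the moving lemma, $f_*y=\deg(y)x_0$ for all $y\in\CH_0(Y)$.
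\end{proof}

\section{Lifting divisor classes over a curve}

In this section and the next, $\ell$ is admissible and $\Lambda=\Q_\ell/\Z_\ell(1)$. The following is a variant of the results of \cite{Wit,HW16}. The divisor class is fixed, so no finiteness hypothesis on the Tate--Shafarevich group of the Jacobian is needed.

\begin{prop}\label{curve}
Let $f:Y\to C$ be a morphism of smooth projective geometrically connected $k$-varieties, where $C$ is a curve and the generic fibre is a tower. Let $z$ be a divisor on $C$. Suppose given zero-cycles $y_v$ on $Y_{k_v}$ with $f_*y_v\sim z$, forming a family orthogonal to $\Br(Y)\{\ell\}$. Then $rz\in f_*\CH_0(Y)$ for some $r$ prime to $\ell$.
\end{prop}

\begin{proof}
Let $U\subset C$ be a dense open subset over which the fibres are towers, and let $y_0$ be a closed point of $Y_U$. For large $j$, consider the projective space $P=|z+jf_*y_0|$ and its universal divisor $\mathscr D\subset C\times P$. Let $P^\circ\subset P$ parametrise the reduced divisors, and $P^+$ those that are reduced or supported in $U$. Let $p:W\to P^+$ be the Weil restriction of $Y\times_C\mathscr D$ along $\mathscr D\to P$.

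Above the divisors supported in $U$, the map $p$ is smooth with geometrically integral fibres. Above $P^\circ$ it is proper, and its geometric fibres are products of fibres of $f$. The variety $W$ is smooth, because the geometric points of $C\setminus U$ impose independent conditions on $P$. A smooth compactification $W^c$ satisfies (E), by Theorem \ref{HW}(a) and Lemma \ref{tower}(b). The universal zero-cycle defines norm maps $\Nm$ from the cohomology of $Y$ to that of $W$.

\smallskip
\emph{Claim. Modulo constants, each $\beta\in\Br(W^c)\{\ell\}$ is the norm of a class in $\Br(Y)\{\ell\}$.}

Lift $\beta$ to $\HH^2(W,\Lambda)$. By the K\"unneth formula, $R^2p_*\Lambda|_{P^\circ}$ is the direct image of the pull-back of $\sF_\Lambda$ to $\mathscr D|_{P^\circ}$. The map $\mathscr D|_{P^\circ}\to C$ is smooth and surjective, with geometrically connected fibres. So $\beta$ determines a section $\xi\in\HH^0(C,\sF_\Lambda)$.

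As $\ell$ is admissible, $\HH^2(k,\Pic^0\ov C)\{\ell\}=0$ by \cite[I.6.24]{Mil}. Hence $\Tr$ identifies $\HH^3(C,\Lambda)$ with $\HH^1(k,\Q_\ell/\Z_\ell)$. The Gysin map of a closed point $e\in U$ becomes the corestriction from $k(e)$. It is onto, since $k$ has strict $\ell$-cohomological dimension $2$. Thus $\partial\xi$ dies on $C\setminus e$, and $\xi$ lifts to some $\beta_0\in\HH^2(Y_{C\setminus e},\Lambda)$. Let $\rho$ be its residue.

Let $H_e\subset P$ be the locus of divisors meeting $e$. The Leray sequence gives $\beta-\Nm\beta_0=p^*\delta$ with $\delta\in\Br(P^\circ\setminus H_e)$. The fibres of $p$ above the generic points of $H_e$ and of the discriminant are geometrically integral. Hence $\delta$ has residue $-\rho$ along $H_e$ and is unramified elsewhere. Faddeev's reciprocity law on a general line gives $\Cor\rho=0$, so $\partial\xi=0$ by \eqref{gysin}. We could therefore have chosen $\beta_0\in\HH^2(Y,\Lambda)$. With that choice $\delta\in\Br(P)=\Br(k)$, which proves the claim.

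\smallskip
We now construct local points. For any zero-cycle $y$ and all large $j$, the cycle $y+jy_0$ is equivalent to an effective cycle whose image in $C$ is reduced and avoids a given finite set. This follows from the Riemann--Roch and Bertini theorems on a smooth curve through the supports that dominates $C$.

By Lemma \ref{exponent}, finitely many classes generate $\Br(Y)\{\ell\}$ modulo $\Br(C)$. Fix $j_0$ and a reduced divisor in $|z+j_0f_*y_0|$ supported in $U$. Let $S$ be a finite set of places outside which these classes vanish on all local zero-cycles, and the fibres above this divisor have local points.

For large $j$, the previous remark yields points $w_v\in W(k_v)$ for all $v$. For $v\in S$, we take a point representing $y_v+jy_0$. For $v\notin S$, we add a representative of $(j-j_0)y_0$ to a lift of the fixed divisor. By the claim, and by reciprocity for the classes from $\Br(C)$, the family $(w_v)$ is orthogonal to $\Br(W^c)\{\ell\}$.

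The group $\Br(W^c)$ is finite modulo constants. So (E) provides a zero-cycle of degree $r$ prime to $\ell$ on $W^c$, which we may move into $W$. The associated cycle on $Y$ maps to $r(z+jf_*y_0)$.
\end{proof}

\section{The upper bound}

\begin{thm}\label{upper}
Let $X$ be a smooth projective rationally connected $k$-variety that admits a morphism $f$ as in Corollary \ref{kill}. For admissible $\ell$, the group $\Sha(X)\{\ell\}$ is isomorphic to a subquotient of $\Sha^1_\omega(k,M)^\vee$.
\end{thm}

\subsection{The setting}\label{setting}
Choose $m$ as in Lemma \ref{exponent} and put $\sF=\sF_{\mu_m}$. Choose an open subset $X^\circ\subset X$ with complement of codimension at least $2$, and a smooth divisor $D\subset X^\circ$, such that $\sF$ is locally constant on $D$ and on $X^\circ\setminus D$. Consider the finite group $\Xi=\HH^0(X^\circ,\sF)$ and the map
\[\partial:\Xi\longrightarrow\HH^3(X^\circ,\Lambda).\]

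Lift each element of $\ker\partial$ to $\HH^2(Y_{X^\circ},\Lambda)$. We obtain finitely many Brauer classes. Let $Y'\to Y$ be a smooth projective model of a product of Severi--Brauer varieties over $k(Y)$ that splits them. The generic fibre of $f':Y'\to X$ is again a tower. Let $U\subset X^\circ\setminus D$ be a dense open subset over which $f$ and $f'$ are smooth with towers as fibres. A zero-cycle on $U$ \emph{lifts pointwise} if the fibre of $f'$ above each point of its support has a rational point.

It suffices to prove the theorem for the subgroup generated by finitely many classes $z_1,\dots,z_s\in\Sha(X)\{\ell\}$. Represent them by cycles on $U$. Choose a finite set $S$ of places, containing the infinite ones and those above $\ell$, such that outside $S$:
\begin{itemize}
\item all the above data, including the elements of $\Xi$ and the vanishing of $R^1f_*\mu_m$, extend to smooth integral models;
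\item the closures of the $z_i$ lie in the model $\sU$ of $U$;
\item every point of $\sU$ with values in the ring of integers of a finite extension of $k_v$ lifts to the model of $Y'$.
\end{itemize}
The last condition follows from the Lang--Weil estimates and Hensel's lemma.

Our first task is to realise the local rational equivalences on smooth curves.

\begin{lem}\label{separate}
There are zero-cycles $\tilde z_i$ on $U\times\PP^3$, with images $z_i$ in $\CH_0(X)$, and for each finite place $v$ a smooth closed curve $B_v\subset(X\times\PP^3)_{k_v}$, with the following properties. All components of $B_v$ meet $U\times\PP^3$. Over $k_v$, each $\tilde z_i$ is the sum of two cycles with disjoint supports, of which one is a principal divisor on $B_v$ and the other lifts pointwise.
\end{lem}

\begin{proof}
Let $v\in S$ be finite. The cycle $z_i$ is trivial over $k_v$, hence over the henselisation, hence over a number field $L\subset k_v$ containing $k$. Write $(z_i)_L=\varphi_*\dv(g_{iv})$ for an $L$-curve $B_{iv}$ as in \S\ref{zero}. View the $B_{iv}$ as $k$-curves and embed them in $\PP^3_k$ with pairwise disjoint images. This gives embeddings $\iota_{iv}:B_{iv}\to X\times\PP^3$. Choose distinct points $a_i\in\PP^3(k)$ off these images and put
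\[\tilde z_i=z_i\times a_i-\sum_{v\in S\text{ finite}}\iota_{iv*}\dv(g_{iv}).\]
At a place outside $S$, take the union of all these curves.

At $v\in S$, the curve $B_{iv}\otimes_kk_v$ contains $B_{iv}\otimes_Lk_v$ as an open and closed subscheme. Remove this part from the union. Its contribution to $\tilde z_i$, added to $z_i\times a_i$, maps to the zero cycle on $X_{k_v}$. This sum is therefore made of cycles of degree $0$ in finitely many fibres $\PP^3_x$. Each of them is a principal divisor on a general smooth rational curve of large degree in $\PP^3_x$ through its support. These rational curves can be chosen disjoint from one another and from the remaining curves, and we add them to the union.
\end{proof}

From now on we multiply $X$, $X^\circ$, $D$, $U$, $Y$ and $Y'$ by $\PP^3$, keep the same letters, and write $z_i$ for $\tilde z_i$. This changes neither $\Xi$, nor $\Sha(X)$, nor $\Sha^1_\omega(k,M)$. If $\ell$ is odd, we also replace $z_i$ by $2z_i$. Let $Z\subset U$ be the union of the supports of the $z_i$. Let $S'\supset S$ be a finite set of places outside which the closure of $Z$ lies in $\sU$.

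For each $\xi\in\Xi$ such that $\partial\xi$ is not invisible, Lemma \ref{detect} gives a curve $B_\xi$ over a number field $L_\xi$. Using the factor $\PP^3$, we embed it in $(X^\circ\setminus Z)_{L_\xi}$.

\subsection{Choosing the curve}\label{choose}
Let $d=\dim X$. For a large integer $\nu$, let $T$ be the affine space $\HH^0(X,\mathscr I_Z(\nu))^{d-1}$. It parametrises complete intersections $C_t\supset Z$.

Let $B$ be one of the finitely many curves $B_\xi$, or $B_v$ with $v\in S'$. By Bertini's theorem, as used in liaison theory (cf.\ \cite[\S4]{PS}), there is a point $t_B$ of $T$ over the field of definition of $B$ such that
\[C_{t_B}=B\cup B',\]
where $B'$ is smooth and meets $B$ transversally at points of $U\setminus Z$. We may assume that all components of $B'$ meet $U$, and that $C_{t_B}\subset X^\circ$ when $B=B_\xi$.

\begin{lem}\label{local}
Let $v\in S'$ be finite. If $t\in T(k_v)$ is close enough to $t_{B_v}$ and $C_t$ is smooth, then the class of each $z_i$ in $\Pic(C_t)$ lies in $f'_*\CH_0(Y'_{C_t})$.
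\end{lem}

\begin{proof}
Put $B=B_v$. It suffices to treat a cycle $z$ supported in $Z$ that is the divisor of a function $g$ on $B$.

Let $e$ be a node of $B\cup B'$, let $y$ be a closed point of $Y'_e$, and let $a\in k_v(y)^*$. As $f'$ is smooth above $e$, there is a smooth projective curve, finite over $B'$ and mapping to $Y'$, which passes through $y$ and is \'etale over $B'$ there. Take a function on it with value $a$ at $y$, and value $1$ at all other points above the nodes and above $B'\setminus U$. Its norm has value $\Nm_{k_v(y)/k_v(e)}(a)$ at $e$, and value $1$ at the other nodes.

By Lemma \ref{tower}(a), some product $g'$ of such norms agrees with $g$ at every node. We have $\dv(g')=f'_*y'$ for a cycle $y'$ supported above $(B'\setminus B)\cap U$. Hence the line bundle $\mathscr O(z+f'_*y')$ on the nodal curve $B\cup B'$ is trivial.

By the implicit function theorem, $y'$ deforms to cycles $y'_t$ on $Y'_{C_t}$ for $t$ near $t_B$. The class of $z+f'_*y'_t$ is then close to the origin of the relative $\Pic^0$ of the family. This group is smooth near $t_B$, so multiplication by any given integer $q\geq1$ is \'etale on it. For $t$ close enough, our class therefore lies in $q\Pic^0_{C_t}(k_v)$.

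Now $\deg(Z)\Pic^0_{C_t}(k_v)\subset\Pic(C_t)$. Moreover, the cokernel of $f'_*$ in $\Pic(C_t)$ is killed by the degree of the fibres of $f'$ in a projective embedding. We take for $q$ the product of these two degrees.
\end{proof}

The character $\Tr(\partial\xi|_{B_\xi})$ is non-zero. By Chebotarev's theorem, it is non-zero on the Frobenius element at infinitely many places of $L_\xi$ of degree $1$ over $k$. Choose one at which the configuration $B_\xi\cup B'$ has good reduction, with nodes in $\sU$. Let $w=w_\xi$ be the place of $k$ below it. We take these places pairwise distinct and outside $S'$.

\begin{lem}\label{loop}
Let $B=B_\xi$ and $w=w_\xi$. Let $t\in T(k_w)$ be congruent to $t_B$ modulo $w$, with $C=C_t$ smooth. There is a zero-cycle $c_\xi$ on $Y_C$, with $f_*c_\xi$ principal, that has the following property. If $\beta\in\HH^2(Y_C,\Lambda)$ lifts the restriction of $\eta\in\Xi$, then
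\[\inv_w\beta(c_\xi)=\Tr(\partial\eta|_B)(\mathrm{Frob}_w).\]
\end{lem}

\begin{proof}
Let $\sC$ be the integral model of $C$ defined by $t$, with special fibre $\sC_0=B_0\cup B_0'$. Choose a divisor $E\subset\sC$, finite and \'etale over the base, contained in $\sU$ and in the smooth locus, and meeting every component of $\sC_0$. The affine curve $\sC_0\setminus E$ has cohomological dimension $2$. By proper base change and purity along $E$, it follows that $\HH^3(\sC\setminus E,\mu_m)=0$.

So $\eta$ lifts to a class $\beta_0$ on the integral model of $Y$ over $\sC\setminus E$. Its residues $\rho_e$ at the points $e$ of $E_{k_w}$ are unramified characters. Restricting \eqref{gysin} to $B_0$ gives
\begin{equation}\label{sum}
\sum_{e\text{ reducing to }B_0}\rho_e(\mathrm{Frob}_e)=\pm\Tr(\partial\eta|_B)(\mathrm{Frob}_w).
\end{equation}
By \eqref{leray}, we have $\beta-\beta_0=f^*\delta$ with $\delta\in\HH^2(C\setminus E,\Lambda)$. The residue of $\delta$ at $e$ is $-\rho_e$.

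The points of $\sC_0$ that lie on $E$ or outside $\sU$ are finite in number, and $\sC$ is smooth at each of them. Let $g$ be an equation of $B_0$ in their semilocal ring. The points of $\dv_C(g)$ have closures in $\sU\setminus E$. Lift them to points of $Y$ with the same residue fields, and let $c_\xi$ be the resulting cycle. These lifts are integral, so $\beta_0(c_\xi)=0$.

Reciprocity on $C$ for the class $\delta\cup(g)$ now gives
\[\inv_w\beta(c_\xi)=\inv_w\delta(\dv g)=\pm\sum_e\inv_{k_w(e)}(\rho_e,g(e)).\]
The valuation of $g(e)$ is $1$ if $e$ reduces to $B_0$, and $0$ otherwise. The last sum is therefore \eqref{sum}. The signs do not depend on $\eta$, and we replace $c_\xi$ by $-c_\xi$ if necessary.
\end{proof}

We now apply Hilbert's irreducibility theorem with weak approximation \cite{Eke}. It gives $t\in T(k)$ satisfying the conditions of Lemmas \ref{local} and \ref{loop}, such that $C=C_t$ has the following properties:
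\begin{itemize}
\item $C$ is smooth, geometrically connected, contained in $X^\circ$ and transverse to $D$, and $Y_C$ is smooth;
\item for $Q$ equal to $X^\circ\setminus D$ or to a component of $D$, the connected Galois cover of $Q$ that trivialises $\sF$ stays connected over $C\cap Q$.
\end{itemize}
Indeed, the universal curve is a vector bundle over $X\setminus Z$, so these covers stay irreducible on it.

A section of $\sF$ consists of monodromy invariants on the strata $Q$ that are compatible with the specialisation maps. These data are the same on $X^\circ$ and on $C$. Hence
\begin{equation}\label{lefschetz}
\Xi=\HH^0(C,\sF).
\end{equation}

\subsection{Proof of Theorem \ref{upper}}
For each $i$ and each place $v$, there is a zero-cycle on $Y'_{C_{k_v}}$ whose image in $\Pic(C_{k_v})$ is $z_i$. At the finite places of $S'$, this is Lemma \ref{local}. Outside $S'$ and at the complex places, $z_i$ lifts pointwise. At a real place, $\ell$ is odd and $z_i$ is twice a cycle, hence a norm from $\C$.

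Let $y_{iv}$ be the image of this zero-cycle on $Y_{C_{k_v}}$. For $\mathbf n\in\Z^s$, put $z(\mathbf n)=\sum n_iz_i$ and $y_v(\mathbf n)=\sum n_iy_{iv}$.

Let $\Xi_C\subset\Xi$ be the subgroup of those $\eta$ that lift to a class $\beta\in\HH^2(Y_C,\Lambda)$. Define
\[o_{\mathbf n}(\eta)=\sum_v\inv_v\beta(y_v(\mathbf n)).\]
This does not depend on $\beta$, by reciprocity for $\Br(C)$ and the global divisor $z(\mathbf n)$. If $\partial\eta=0$, we may take for $\beta$ the lift chosen in \S\ref{setting}. Its Brauer class dies on $Y'$, so $o_{\mathbf n}(\eta)=0$. Writing $A=\partial\Xi_C\subset\HH^3(X^\circ,\Lambda)$, we have defined a homomorphism $o:\Z^s\to A^\vee$.

Let $A'\subset A$ be the subgroup of invisible classes, and suppose that $o_{\mathbf n}$ vanishes on $A'$. By Lemma \ref{loop} and the choice of the places $w_\xi$, the cycles $c_\xi$ define characters of $A$ whose common kernel lies in $A'$. Hence $o_{\mathbf n}$ is an integral combination of these characters. Subtract the corresponding multiple of $c_\xi$ from $y_{w_\xi}(\mathbf n)$, for each $\xi$.

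The new family still lifts the divisor class $z(\mathbf n)$. By Lemma \ref{exponent} and \eqref{lefschetz}, it is orthogonal to all of $\Br(Y_C)\{\ell\}$. Proposition \ref{curve} gives $rz(\mathbf n)=f_*y$ with $r$ prime to $\ell$. As $y$ has degree $0$ and $f_*A_0(Y)=0$, the $\ell$-primary class $z(\mathbf n)\in\CH_0(X)$ vanishes.

The group generated by the $z_i$ is thus a quotient of the image of $\Z^s$ in $(A')^\vee$. Since $A'$ embeds in $\Sha^1_\omega(k,M)$, the theorem follows.\qed

\section{The lower bound}

We return to the variety $X\supset V=\SL_n/G$ of the introduction, with base point $x_0$. For $m\ge1$, put
\[M_m=\HH^2(\ov X,\mu_m)=M[m],\qquad Q_m=\Hom(M_m,\mu_m).\]
Since $\ov X$ is simply connected, the group $\HH^2(\ov X,Q_m)=\Hom(M_m,M_m)$ has a tautological element. It lifts uniquely to a class $u_m\in\HH^2(X,Q_m)$ with $u_m(x_0)=0$.

Evaluation of $u_m$, followed by Poitou--Tate duality, gives maps
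\[\Sha(X)\longrightarrow\Sha^2(k,Q_m)=\Sha^1(k,M_m)^\vee\]
that are compatible as $m$ varies. An element of $\Sha^1(k,M)$ is a class of $\HH^1(\Phi,M)$ that dies on finitely many prescribed subgroups. Hence $\Sha^1(k,M)=\varinjlim\Sha^1(k,M_m)$.

\begin{thm}\label{lower}
The resulting map $\Sha(X)\to\Sha^1(k,M)^\vee$ is onto.
\end{thm}

\begin{proof}
Choose $m$ such that $j:\Sha^1(k,M_m)\to\Sha^1(k,M)$ is onto. Given $a\in\Sha^2(k,Q_m)$ orthogonal to $\ker j$, we must find $z\in\Sha(X)$ with $u_m(z)=a$.

Let $p:\sG\to X$ be the gerbe with class $u_m-a$. The groups $\HH^1$ and $\HH^2$ of $\SL_{n,\ov k}$ with finite coefficients vanish. So $\sG|_V$ comes from an extension of $\pi_1(V)=G(\ov k)\rtimes\Gamma_k$ by $Q_m$. In other words, $\sG|_V$ is an $\SL_n$-torsor over a $k$-gerbe with finite band. Choose a faithful vector bundle with trivial determinant on the latter, of rank $n'$ say. Its frames give an $\SL_{n'}$-torsor $V'\to\sG|_V$, and $V'$ is a homogeneous space of $\SL_n\times\SL_{n'}$.

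The fibre $V'_0$ above $x_0$ is a homogeneous space of $\SL_{n'}$ with stabiliser $Q_m$ and Springer class $-a$. It has points over all completions. We claim that some adelic point of $V'_0$ is orthogonal to the unramified Brauer group $\Br_{\mathrm{nr}}(V')$.

A class $\beta\in\Br_{\mathrm{nr}}(V')$ descends to $\sG|_V$. The torsor extends over the local rings of the boundary divisors of $X$, so $\beta$ has no residues there. It therefore extends to $\sG$ by purity. Lift it to $\HH^2(\sG,\Q/\Z(1))$ and consider the Leray spectral sequence for $p$.

The restriction of $\beta$ to $\ov{V_0'}$ is unramified, hence zero, as $Q_m$ is abelian. Thus $\beta$ defines an element
\[b\in\HH^1(X,R^1p_*\Q/\Z(1))=\HH^1(k,M_m),\]
which is also the class of $\beta|_{V'_0}$ modulo constants. Its differential $\pm(u_m-a)\cup b$ vanishes in $\HH^3(X,\Q/\Z(1))$. The component of this cup product in $\HH^1(k,M)$ is, up to sign, the natural image of $b$. So $b$ dies in $\HH^1(k,M)$.

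Let $A$ be the finite group of all such $b$. An adelic point of $V'_0$ defines a character of $A$. On $A\cap\Sha^1(k,M_m)$, this character is the Poitou--Tate pairing with $\pm a$ \cite[proof of Theorem 6.1.2, and \S9.5]{Sko}. It vanishes there, because this subgroup lies in $\ker j$.

We may twist the local point at $v$ by any element of $\HH^1(k_v,Q_m)$. This changes the character by the local Tate pairing with that element. By local duality, such changes produce all the characters of $A$ that vanish on $A\cap\Sha^1(k,M_m)$. The claim follows.

Apply Theorem \ref{HW}(b) to a compactification of $V'$ that maps to $X$. We get a zero-cycle of degree $1$ with the same local classes as our adelic point, and we move it into $V'$. Let $z'$ be its image in $X$. Then $z=z'-x_0$ lies in $\Sha(X)$; at the infinite places we use that $A_0(X_\C)=0$. Finally, $u_m-a$ dies on $V'$, so $u_m(z)=a$.
\end{proof}

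\section{Applications}

\subsection{An explicit splitting field}
Let $\Sigma$ be a finite $\Gamma_k$-set, and write $(\Q/\Z)^\Sigma$ for the associated permutation module. Then $\Sha^1_\omega(k,(\Q/\Z)^\Sigma)=0$, by Shapiro's lemma. A birational morphism, or a product with a projective space, changes $M$ by a direct summand of this form. Hence $\Sha^1(k,M)$ and $\Sha^1_\omega(k,M)$ are stable birational invariants.

The next proof uses markings of central extensions, in the spirit of \cite{LS}.

\begin{prop}\label{split}
For some smooth projective variety stably birational to $X$, we have $M\simeq M_0\oplus(\Q/\Z)^{\Sigma_1}$, where $\Sigma_1$ is a finite $\Gamma_k$-set and $\Gamma_{k_G}$ acts trivially on $M_0$.
\end{prop}

\begin{proof}
Choose a representation $R$ of $G$ with a trivial summand, whose free locus $R^\circ$ has complement of codimension at least $2$. We compactify $R^\circ/G$, with a set $\Sigma$ of geometric boundary divisors. Each divisor has an inertia class in the set $I=\Hom(\widehat\Z(1),G(\ov k))/\text{conjugacy}$.

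Conversely, let $g:\widehat\Z(1)\to G(\ov k)$. Diagonalise its action on the linear forms on $R_{\ov k}$, and give each eigenvector the weight in $(0,1]$ that represents its character in $\Q/\Z$. The resulting monomial valuation restricts to a divisorial valuation of $\ov k(R)^G$, with value group $\Z$ and inertia class that of $g$. This construction is Galois-equivariant. We may thus assume that $\Sigma=\Sigma_0\sqcup\Sigma_1$ as a $\Gamma_k$-set, with $\Sigma_0\to I$ bijective.

A class in $M$ restricts to $\HH^2(R^\circ_{\ov k}/G,\Q/\Z(1))=\HH^2(G(\ov k),\Q/\Z(1))$, so it defines a central extension $\widetilde G$. The corresponding gerbe has a unique trivialisation, up to isomorphism, over the strict henselisation at each $D\in\Sigma$. This trivialisation gives a lift to $\widetilde G$ of the inertia homomorphism of $D$. As the class of $\widetilde G$ lies in $B_0(G)$, commuting elements have commuting lifts. So we get a conjugation-equivariant lift of the whole inertia class of $D$.

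For $D\in\Sigma_1$, compare this lift with the one given by the divisor of $\Sigma_0$ that has the same inertia class. They differ by an element of $\Hom(\widehat\Z(1),\Q/\Z(1))=\Q/\Z$. We obtain an equivariant homomorphism $M\to(\Q/\Z)^{\Sigma_1}$.

The class $D\otimes\lambda$ corresponds to the trivial extension, with the lift at $D$ changed by $\pm\lambda$. Up to sign, our homomorphism is therefore a retraction of the cycle class map $(\Q/\Z)^{\Sigma_1}\to M$. Let $M_0$ be the cokernel of the latter.

The kernel of $M_0\to B_0(G)$ is a quotient of $(\Q/\Z)^{\Sigma_0}$, on which $\Gamma_{k_G}$ acts trivially. Lagarde proves that every element of $B_0(G)$ comes from an unramified Brauer class over $k_G$ \cite[\S5.1]{Lag}. Every such element thus lifts to an element of $M$ fixed by $\Gamma_{k_G}$. Hence $\Gamma_{k_G}$ acts trivially on $M_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{formula}]
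By Proposition \ref{split}, both $\Sha^1(k,M)$ and $\Sha^1_\omega(k,M)$ identify with the group of classes in $\HH^1(\Gal(k_G/k),M_0)$ that vanish on all cyclic subgroups. On $\ell$-primary parts, the surjection of Theorem \ref{main}(i) is then a bijection by (ii).
\end{proof}

\subsection{Constant groups}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $\ell$ be a prime and $P$ an $\ell$-Sylow subgroup of $G$. Choose a smooth projective model $X_P$ of $\SL_n/P$ that maps to $X$. This map has degree prime to $\ell$, so pull-back embeds $\Sha(X)\{\ell\}$ in $\Sha(X_P)\{\ell\}$. The latter group vanishes if $P=1$.

Suppose that $\ell$ is odd, or that $\ell=2$ and $k(\mu_{2^\infty})/k$ is procyclic. In the second case $k$ has no real place. In both cases $\ell$ is admissible and $k_P/k$ is cyclic. By Proposition \ref{split}, the group $\Sha^1_\omega$ attached to $X_P$ vanishes. So $\Sha(X_P)\{\ell\}=0$ by Theorem \ref{main}(ii).

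This proves that $\Sha(X)=0$ in the stated cases. These include every field that contains $\sqrt{-1}$, so $2\Sha(X)=0$ in general.

By Theorem \ref{HW}(b), it remains to see that $A_0(X_{k_v})=0$ for $v\nmid N$. Let $F/k_v$ be a finite extension. We check that every point of $V(F)$ is rationally equivalent to $x_0$. Points with the same torsor lie in one $\SL_n(F)$-orbit, and torsors over semilocal rings come from points of $V$. It is therefore enough to join each $\varphi:\Gamma_F\to G$ to the trivial homomorphism by torsors over open subsets of affine spaces.

If $v$ is finite, then $\varphi$ is tame. It is thus the fibre at a uniformiser of a torsor over $\mathbf G_{\mathrm m}$ whose fibre at $1$ is unramified. At any place, we may therefore assume that the image of $\varphi$ is cyclic, of order $r$ say, and that $F(\mu_r)/F$ is cyclic. Then $\Z/r$ has a generic extension over $F$ \cite[Theorem 2.1]{Salt}, which provides the required torsor.
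\end{proof}

\begin{proof}[Proof of Corollary \ref{grunwald}]
The two points lie in the same $\SL_n(k_v)$-orbit for each $v\mid N$. Their difference thus dies in $\bigoplus_{v\mid N}A_0(X_{k_v})$, and Theorem \ref{constant} applies.
\end{proof}

\end{document}
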